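\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\MCSP}{\mathrm{ModCSP}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\chr}{\mathsf{char}}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\hw}{\widehat w}

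\title{On the Complexity of CSPs with Global Modular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns Constraint Satisfaction Problems (CSPs) with a global
modular constraint: each value of each variable has a weight in a fixed finite
Abelian group $G$, and we look for a solution of prescribed total weight.
Brakensiek, Gopi and Guruswami [STOC'19] found the tractable moduli for the
maximal tractable Boolean languages. We extend their classification to all
finite domains. Our starting point is the approach of Bulatov and Rafiey to the
Ideal Membership Problem, in which the low degree part of the ideal of a CSP
instance is handled by linear algebra and analysed through polymorphisms. We
carry this approach over to positive characteristic.

In the first part we show that if $|G|$ is a prime power, then the modular
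constraint does not change the complexity of any finite language with constants.
In the second part $G$ is arbitrary. We classify all languages with constants
that have a 3-edge polymorphism, in particular those with a majority or Mal'tsev
polymorphism, and we classify all maximal tractable languages with constants. The
answer depends only on the primes dividing $|G|$ and on the semilattice and
affine factors of the algebra of polymorphisms. All the algorithms are
deterministic. The lower bounds in the second part assume the Exponential Time
Hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Global modular constraints.}
The Constraint Satisfaction Problem (CSP) asks for an assignment of values from a
finite domain $D$ to a set $X$ of variables that satisfies a list of local
constraints. When the constraints come from a fixed finite set $\Gamma$ of
relations, the problem $\CSP(\Gamma)$ is in \textbf{P} or is
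\textbf{NP}-complete, by the theorem of Bulatov \cite{Bul17} and Zhuk
\cite{Zhuk20}. Often the solution must also meet a condition that involves all
the variables at once. Prescribing exactly how many times each value is used
makes many tractable languages hard \cite{BM10}. Prescribing such counts only
modulo a fixed number is a milder requirement.

Fix a finite Abelian group $G$. In the problem $\MCSP(\Gamma,G)$ we are given an
instance of $\CSP(\Gamma)$, weights $\omega_x\colon D\to G$ for $x\in X$, and a
target $t\in G$. The question is whether some solution $a$ satisfies
$\sum_{x\in X}\omega_x(a_x)=t$. The group $G=\Z_M$ gives one congruence modulo
$M$, and other groups give a fixed number of simultaneous congruences.

\paragraph{The Boolean case.}
N\"agele, Sudakov and Zenklusen \cite{NSZ19} proved that a submodular function
can be minimized in polynomial time subject to a congruence modulo a fixed prime
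power. Motivated by this, Brakensiek, Gopi and Guruswami \cite{BGG19} studied
modular constraints for the tractable cases of the Boolean CSP, and found that
the three cases behave differently. \textsc{2-Sat} remains tractable for every
modulus $M$. \textsc{Horn-Sat} remains tractable exactly when $M$ is a prime
power. Linear equations modulo $2$ remain tractable exactly when $M$ has at most
one odd prime divisor. Here the algorithms may be randomized, and the lower
bounds rest on the Exponential Time Hypothesis (ETH).

Each of these algorithms uses the explicit form of the constraints. On larger
domains no such list of normal forms is available. To our knowledge the following
problem has been open on every domain with more than two elements, even for
$G=\Z_2$.

\begin{problem}\label{prob:main}
For which constraint languages $\Gamma$ and groups $G$ can $\MCSP(\Gamma,G)$ be
solved in polynomial time?
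\end{problem}

\paragraph{The Ideal Membership Problem.}
The polynomials that vanish on all solutions of a CSP instance form an ideal, and
the Ideal Membership Problem (IMP) asks whether a given polynomial lies in it.
Mastrolilli \cite{Mas19} began the study of the IMP for fixed Boolean languages.
Bulatov and Rafiey \cite{BR20} developed it for arbitrary finite domains. They
showed that the problem is governed by the polymorphisms of the language. They
also showed that the degree $d$ part of the ideal can be recovered from a
question of linear algebra, which they call $\chi$IMP: which linear combinations
of given polynomials belong to the ideal? They solved this question for
semilattice, dual discriminator and affine polymorphisms. Later work includes
\cite{BR22,BMV25,BM26}. This line of research is motivated by algebraic proof
systems, and has concentrated on real and complex coefficients.

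\paragraph{Ideals and modular constraints.}
The link with Problem~\ref{prob:main} appears in characteristic $p$. By Lucas'
theorem, the indicator of a congruence modulo a power of $p$ is a polynomial of
bounded degree over $\F_p$. The congruence is therefore satisfiable exactly when
this polynomial is \emph{not} in the ideal of the instance over $\F_p$. For a
general modulus there is one such polynomial for each prime, and we need a
solution at which none of them vanishes.

\subsubsection*{Our contribution}

We write $\pi(G)$ for the set of primes dividing $|G|$. A language \emph{has
constants} if it contains every one-element unary relation. The remaining notions
used below are defined in Section~\ref{sec:prelim}.

\paragraph{Prime power moduli.}
For prime powers we answer Problem~\ref{prob:main} for all languages with
constants.

\begin{theorem}\label{thm:prime}
Let $\Gamma$ be a finite language with constants and let $|G|$ be a prime power.
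If $\Gamma$ has a weak near-unanimity polymorphism, then $\MCSP(\Gamma,G)$ is
solvable in polynomial time. Otherwise it is \textbf{NP}-complete.
\end{theorem}

Languages without constants are covered by Corollary~\ref{cor:noconst}. The
algorithm computes the whole low degree part of the ideal over $\F_p$, in the
following form.

\begin{theorem}\label{thm:ideal}
Let $\Gamma$ be a finite language with constants and a weak near-unanimity
polymorphism. Fix a prime $p$ and $d\ge1$. Given an instance $\cP$ of
$\CSP(\Gamma)$, one can compute in polynomial time a set $B$ of solutions such
that every polynomial over $\F_p$ of degree at most $d$ that vanishes on $B$
vanishes on all solutions of $\cP$.
\end{theorem}

\paragraph{A necessary condition for tractability.}
Other moduli meet two obstructions. They are described in terms of the factors of
an algebra $\A$. We write $\chr(\A)$ for the set of characteristics of its simple
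affine factors, and $\Alg(\Gamma)$ for the algebra of polymorphisms of $\Gamma$.

\begin{theorem}\label{thm:hard}
Let $\A$ be a finite idempotent algebra. Suppose that
\begin{enumerate}
\item[(1)] $\A$ has a semilattice factor and $|\pi(G)|\ge2$, or
\item[(2)] $|\pi(G)\setminus\{q\}|\ge2$ for some $q\in\chr(\A)$.
\end{enumerate}
Then $\MCSP(\Delta,G)$ is ETH-hard for some finite set $\Delta$ of relations
invariant under $\A$. If $\A=\Alg(\Gamma)$, then $\MCSP(\Gamma,G)$ is ETH-hard.
\end{theorem}

\paragraph{Arbitrary moduli.}
For languages with a 3-edge polymorphism there is no further obstruction. This
class contains all languages with a majority polymorphism and all languages with
a Mal'tsev polymorphism.

\begin{theorem}\label{thm:edge}
Let $\Gamma$ be a finite language with constants and a 3-edge polymorphism. If
$|\pi(G)\setminus\{q\}|\le1$ for every $q\in\chr(\Alg(\Gamma))$, then
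$\MCSP(\Gamma,G)$ is solvable in polynomial time. Otherwise it is ETH-hard.
\end{theorem}

The classes treated in \cite{BGG19} are the maximal tractable Boolean languages
with constants. On an arbitrary finite domain, the maximal tractable languages
with constants are the sets of invariant relations of minimal Taylor algebras
\cite{BBBKZ}. We classify all of them, for all moduli.

\begin{theorem}\label{thm:maximal}
Let $\A$ be a minimal Taylor algebra. Then $\MCSP(\Gamma,G)$ is solvable in
polynomial time for every finite set $\Gamma$ of relations invariant under $\A$
in each of the following cases:
\begin{enumerate}
\item[(1)] $|\pi(G)|\le1$;
\item[(2)] $|\pi(G)|=2$, $\A$ has no semilattice factor, and
$\chr(\A)\subseteq\pi(G)$;
\item[(3)] $|\pi(G)|\ge3$, $\A$ has no semilattice factor, and
$\chr(\A)=\emptyset$.
\end{enumerate}
In all other cases $\MCSP(\Gamma,G)$ is ETH-hard for some such $\Gamma$.
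\end{theorem}

One part of Problem~\ref{prob:main} is not settled here. It consists of the
non-maximal tractable languages that have no 3-edge polymorphism and neither of
the obstructions of Theorem~\ref{thm:hard}, when $|G|$ is not a prime power.

\paragraph{Origins of the techniques.}
From \cite{BR20} we take the plan of computing the truncated ideal by linear
algebra, and the treatment of constants. We use the algorithms of
\cite{Bul17,Zhuk20} as a black box. Closing a linear span under given operations
is familiar from program analysis \cite{MS04}. Lemma~\ref{lem:delta} is a linear
counterpart of the analysis of critical relations in \cite{KS12}, and the chains
of Section~\ref{sec:chains} resemble the compact representations of \cite{BD06}.
The proof of Theorem~\ref{thm:hard} adapts the reductions of \cite{BGG19}, which
use the polynomials of \cite{BBR94}. Section~\ref{sec:composite} uses a variant
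of absorption \cite{BK12} and the known fact that polynomials of bounded degree
cannot represent OR \cite{TB98}. Its induction on derivatives follows a pattern
used for pseudorandom generators \cite{BV10}.

\section{Preliminaries}\label{sec:prelim}

\subsection{CSPs and modular constraints}

Throughout, $D$ is a finite set with $|D|\ge2$, and $[n]=\{1,\dots,n\}$. For
$a\in D^X$ and $S\subseteq X$ we write $a_S$ for the restriction of $a$ to $S$.
For $R\subseteq D^X$ we write $R_S$ for the projection of $R$ onto $S$, and for
$s\in R_S$ we put $R[s]=\{a\in R: a_S=s\}$.

A \emph{constraint language} $\Gamma$ is a set of relations on $D$. An instance
$\cP$ of $\CSP(\Gamma)$ has a nonempty finite set $X$ of variables and a list of
constraints, each requiring a tuple of variables to lie in a relation from
$\Gamma$. Its set of solutions is $\Sol(\cP)\subseteq D^X$. Given weights
$\omega_x\colon D\to G$, we write $\omega(a)=\sum_{x\in X}\omega_x(a_x)$. The
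language $\Gamma$ and the group $G$ are always fixed.

We call a problem \emph{ETH-hard} if \textsc{3-Sat} with $m$ clauses reduces to
it in time $2^{O(\sqrt m\log m)}$. Such a problem is not in \textbf{P} unless ETH
fails, because ETH excludes time $2^{o(m)}$ \cite{IPZ01}.

\subsection{Polymorphisms and algebras}

We refer to \cite{BKW17} for background. A \emph{polymorphism} of $\Gamma$ is an
operation on $D$ that preserves each relation of $\Gamma$ when applied
coordinatewise. The algebra $\Alg(\Gamma)$ has universe $D$ and all the
polymorphisms as operations. If $\Gamma$ has constants, this algebra is
\emph{idempotent}: all its operations satisfy $f(x,\dots,x)=x$. We write
$\Inv(\A)$ for the set of relations invariant under an algebra $\A$. Every
relation in $\Inv(\Alg(\Gamma))$ has a primitive positive (pp-) definition in
$\Gamma$.

An idempotent operation $w$ of arity at least $2$ is a \emph{weak near-unanimity}
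(WNU) operation if $w(x,\dots,x,y,x,\dots,x)$ does not depend on the position of
$y$.

\begin{theorem}[\cite{BJK05,MM08,Bul17,Zhuk20}]\label{thm:dichotomy}
Let $\Gamma$ be a finite language with constants. If $\Gamma$ has a WNU
polymorphism, then $\CSP(\Gamma)$ is in \textbf{P}. Otherwise it is
\textbf{NP}-complete.
\end{theorem}

In the tractable case we can also extend a given partial assignment to a solution
whenever this is possible, by fixing the variables one at a time.

Subuniverses are nonempty, and simple algebras have at least two elements. In an
idempotent algebra every block of a congruence is a subuniverse. A \emph{factor}
of $\A$ is a homomorphic image of a subalgebra. A \emph{semilattice factor} is a
factor term equivalent to $(\{0,1\};\wedge)$.

An algebra $Q$ is \emph{affine} if it has an Abelian group structure such that
$x-y+z$ is a term operation and all the operations preserve the graph of $x-y+z$.
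If $Q$ is idempotent, each term operation then has the form $\sum_i r_i(x_i)$,
where the $r_i$ are group endomorphisms that add up to the identity. If $Q$ is
also finite and simple, the group is an elementary Abelian $q$-group. We call $q$
the \emph{characteristic} of $Q$.

A \emph{3-edge} operation is an operation $e$ satisfying
\begin{equation}\label{eq:edge}
e(y,y,x,x)=e(y,x,y,x)=e(x,x,x,y)=x.
\end{equation}
A Mal'tsev operation $m$ gives the 3-edge operation $m(x_2,x_1,x_3)$, and a
majority operation $m$ gives $m(x_2,x_3,x_4)$. We use three known facts.
\begin{enumerate}
\item[(F1)] If a finite language has a 3-edge polymorphism, then its CSP is in
\textbf{P} \cite{IMMVW}.
\item[(F2)] An algebra with a 3-edge term generates a congruence modular variety
\cite{BIMMVW}. In such a variety the commutator of congruences distributes over
joins in each argument and satisfies $[\alpha,\beta]\le\alpha\wedge\beta$.
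Moreover, $Y/\theta$ is affine whenever $[1,1]\le\theta$ in the algebra $Y$
\cite{FM87}.
\item[(F3)] A finite idempotent algebra is \emph{minimal Taylor} if its clone is
minimal among the clones containing a WNU operation. Such an algebra has a
semilattice factor or has a 3-edge term \cite{BBBKZ}.
\end{enumerate}

\subsection{The ideal of an instance}

We describe an assignment $a\in D^X$ by the indicator variables
$\mathbf 1[a_x=c]$, where $x\in X$ and $c\in D$. A function on $D^X$ is
\emph{$d$-local} if it is a sum of functions each depending on at most $d$
variables. The $d$-local functions with values in $\F_p$ are exactly the
functions given by polynomials of degree at most $d$ in the indicator variables.
The \emph{ideal} of $\cP$ over $\F_p$ consists of the polynomials that vanish on
$\Sol(\cP)$.

\begin{lemma}\label{lem:local}
Let $G$ be a finite Abelian $p$-group. For all weights $\omega$ and all $t\in G$,
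the $\F_p$-valued function $\mathbf 1[\omega(a)=t]$ is $|G|$-local.
\end{lemma}

\begin{proof}
First let $G=\Z_{p^k}$. Represent the weights and $-t$ by nonnegative integers,
and let $N(a)$ be the integer sum that represents $\omega(a)-t$. By Lucas'
theorem, in $\F_p$ we have
\begin{equation}\label{eq:lucas}
\mathbf 1[\,p^k\mid N\,]=\prod_{j=0}^{k-1}
\left(1-\binom{N}{p^j}^{p-1}\right).
\end{equation}
By Vandermonde's identity, $\binom{N(a)}{m}$ is $m$-local. The product is
therefore $(p^k-1)$-local. For a direct sum of cyclic groups, multiply the
functions for the summands and use $\sum_i(p^{k_i}-1)\le|G|$.
\end{proof}

\section{Expanding the constraint language}

In this section we record two ways to enlarge a language. Both are analogues of
reductions for the IMP from \cite{BR20}.

\begin{proposition}\label{pro:pp}
If every relation of a finite language $\Delta$ is pp-definable in $\Gamma$, then
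$\MCSP(\Delta,G)$ reduces to $\MCSP(\Gamma,G)$ in polynomial time.
\end{proposition}

\begin{proof}
Replace each constraint by its pp-definition, and give the new variables zero
weights. Remove equality constraints by merging variables and adding their weight
functions. The set of total weights of solutions does not change.
\end{proof}

Let $\Gamma^*$ be $\Gamma$ together with all the constant relations.

\begin{proposition}\label{pro:constants}
For every prime $p$, the problem $\MCSP(\Gamma^*,G)$ reduces to
$\MCSP(\Gamma,G\times\Z_p^D)$ in polynomial time.
\end{proposition}

\begin{proof}
If a variable is pinned to two different constants, output an instance with zero
weights and a nonzero target. Otherwise, for each constant $c$ that occurs, merge
the variables pinned to $c$ into one variable $x_c$, adding their weights. Delete
the pinning constraints. In the copy of $\Z_p$ indexed by $c$, give the value $c$
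of $x_c$ weight $0$, give its other values weight $1$, and use the target $0$.
All other new weights and targets are $0$. Meeting the new target forces $x_c=c$.
\end{proof}

\section{A necessary condition for tractability}

We prove Theorem~\ref{thm:hard} in two steps. First we turn a formula into one
equation over $G$ of degree $O(\sqrt m)$. Then we express its monomials through
the given factor.

\begin{lemma}\label{lem:bbr}
Let $\gamma_1,\gamma_2\in G$ have distinct prime orders $p_1,p_2$. Given a 3-CNF
$\Phi$ with $m$ clauses and variables $y_1,\dots,y_\nu$, where $\nu\le3m$, one
can compute in time $2^{O(\sqrt m\log m)}$ a family $\cT$ of nonempty subsets of
$[\nu]$ of size $O(\sqrt m)$, elements $c_T\in\langle\gamma_1,\gamma_2\rangle$
for $T\in\cT$, and $t\in G$, such that $y\in\{0,1\}^\nu$ satisfies $\Phi$ if and
only if
\begin{equation}\label{eq:poly}
\sum_{T\in\cT}c_T\prod_{j\in T}y_j=t.
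\end{equation}
\end{lemma}

\begin{proof}
Let $N(y)$ be the number of violated clauses, and let $p_i^{k_i}$ be the least
power of $p_i$ exceeding $\sqrt m$. Since $N(y)\le m<p_1^{k_1}p_2^{k_2}$, we have
$N(y)=0$ exactly when both prime powers divide $N(y)$. The binomial coefficient
$\binom{N(y)}{j}$ is the $j$th elementary symmetric polynomial in the indicators
of the violated clauses, and these have degree at most $3$. So \eqref{eq:lucas}
gives a multilinear polynomial $F_i$ over $\F_{p_i}$ of degree $O(\sqrt m)$ with
$F_i(y)=\mathbf 1[p_i^{k_i}\mid N(y)]$. Now expand the equation
$F_1(y)\gamma_1+F_2(y)\gamma_2=\gamma_1+\gamma_2$ and move its constant term to
the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $Q$ be the factor in question. It is the image of a subalgebra $B$ of $\A$
under a homomorphism $u\mapsto\bar u$. The preimage of an invariant relation of
$Q$ is invariant under $\A$. We let $\Delta$ consist of $B$ and finitely many
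such preimages, and we constrain all variables to $B$.

(1) Here $Q=\{0,1\}$, and we use the preimage of the graph of $\wedge$. Apply
Lemma~\ref{lem:bbr} with any two primes from $\pi(G)$. Introduce variables
$u_1,\dots,u_\nu$, and for each $T\in\cT$ a variable $z_T$ with
$\bar z_T=\bigwedge_{j\in T}\bar u_j$. This takes $O(|T|)$ constraints and
auxiliary variables. Give $z_T$ weight $c_T$ if $\bar z_T=1$, and let all other
weights be $0$. The total weight is then the left side of \eqref{eq:poly} at
$y_j=\bar u_j$.

(2) Here $Q$ is simple and affine of characteristic $q$, and we use the preimages
of $\{0\}$ and of the graph of $x-y+z$. Apply Lemma~\ref{lem:bbr} with two primes
from $\pi(G)\setminus\{q\}$, so that $q$ is invertible on
$\langle\gamma_1,\gamma_2\rangle$. Fix a surjective group homomorphism
$\psi\colon Q\to\F_q$. Introduce variables $u_1,\dots,u_\nu$, and read
$y_j=\mathbf 1[\psi(\bar u_j)=0]$. For $T\in\cT$ and $\lambda\in\F_q^T$ introduce
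a variable $z_{T,\lambda}$ with
$\bar z_{T,\lambda}=\sum_{j\in T}\lambda_j\bar u_j$. Give it the weight
\[
q^{-|T|}c_T\,\bigl(\mathbf 1[\psi(\bar z_{T,\lambda})=0]
-\mathbf 1[\psi(\bar z_{T,\lambda})=1]\bigr),
\]
and let all other weights be $0$. If $y_j=1$ for all $j\in T$, these weights add
up over $\lambda$ to $c_T$. Otherwise $\psi(\bar z_{T,\lambda})$ takes each value
equally often as $\lambda$ varies, and they add up to $0$. Again the total weight
is the left side of \eqref{eq:poly}.

In both cases every $y\in\{0,1\}^\nu$ arises from a solution, and the instance is
built in time $2^{O(\sqrt m\log m)}$. The last claim of the theorem follows from
Proposition~\ref{pro:pp}.
\end{proof}

\section{Prime power moduli}\label{sec:prime}

In this section we prove Theorems~\ref{thm:ideal} and~\ref{thm:prime}. The
algorithm starts with a sample of solutions and closes their linear span under a
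polymorphism. We first show that if the resulting span is too small, then the
defect is detected by a map that behaves like a homomorphism. We then choose the
sample so that no such map exists.

Fix $\Gamma$, $p$ and $d$ as in Theorem~\ref{thm:ideal}, and a WNU polymorphism
$w$ of arity $r$. Let $R=\Sol(\cP)$. If $R$ is empty we output $B=\emptyset$, so
assume that it is not.

\subsection{The linear extension of a polymorphism}

Let $\cT$ be the family of nonempty subsets of $X$ of size at most $d$. For
$T\in\cT$, let $E_T$ be the vector space over $\F_p$ with basis
$\{[s]:s\in R_T\}$. Define a multilinear map $\hw\colon E_T^r\to E_T$ by
\[
\hw([s_1],\dots,[s_r])=[w(s_1,\dots,s_r)].
\]
Let $E=\prod_{T\in\cT}E_T$, with $\hw$ acting componentwise. This space has
dimension $O(|X|^d)$. For $a\in R$ put $[a]=([a_T])_{T\in\cT}\in E$. Then
\begin{equation}\label{eq:lift}
\hw([a^1],\dots,[a^r])=[w(a^1,\dots,a^r)].
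\end{equation}
On $R$, every $d$-local function has the form $a\mapsto\lambda([a])$ for a linear
functional $\lambda$ on $E$. So it suffices to find $B\subseteq R$ such that the
vectors $[b]$, $b\in B$, span the same space as the vectors $[a]$, $a\in R$.

\begin{lemma}\label{lem:delta}
Let $W'\subsetneq W$ be subspaces of $E$ closed under $\hw$. Suppose that they
have the same projection onto every set of at most two components. Then there are
$T\in\cT$, a vector space $M$, and a nonzero linear map $\delta\colon W\to M$
vanishing on $W'$, with the following property. For each $v\in W$ there are
linear maps $L_1,\dots,L_r\colon M\to M$ such that
\[
\delta\bigl(\hw(v^1,\dots,v^r)\bigr)=\sum_{j=1}^rL_j\,\delta(v^j)
\]
whenever $v^1,\dots,v^r\in W$ all have $T$-component $v_T$.
\end{lemma}

\begin{proof}
Take a minimal set of components on which the projections of $W'$ and $W$ differ.
It has at least three members. We replace $W'$ and $W$ by these projections,
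since a suitable map $\delta$ can afterwards be composed with the projection. For
a component $U$, let $K_U$ be the space of vectors in $W$ that vanish outside
$U$. By minimality,
\begin{equation}\label{eq:sum}
W=W'+K_U\qquad\text{for every component }U.
\end{equation}
Fix distinct components $T,U,U'$ and put $K=K_T$. Let $M=W/W'$, and let $\delta$
be the quotient map. Consider a value of $\hw$ whose arguments lie in $W$.

\emph{(i) If one argument lies in $K\cap W'$, then the value lies in $W'$.}
Indeed, the value vanishes outside $T$, and depends only on the $T$-components of
the other arguments. By \eqref{eq:sum} for $U$, these arguments can be replaced
by vectors of $W'$ with the same $T$-components.

\emph{(ii) If two arguments $k,l$ lie in $K$, then the value lies in $W'$.}
By \eqref{eq:sum} there is $k'\in W'$ that differs from $k$ only in $U$, and
there is $l'\in W'$ that differs from $l$ only in $U'$. In every component other
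than $T$, at least one of $k',l'$ vanishes. So replacing $k,l$ by $k',l'$ does
not change the value. The remaining arguments are replaced as in (i).

By \eqref{eq:sum}, $\delta$ maps $K$ onto $M$, with kernel $K\cap W'$. By (i) we
may therefore define
\[
L_j(\delta k)=\delta\bigl(\hw(v,\dots,v,k,v,\dots,v)\bigr)\qquad(k\in K),
\]
with $k$ in position $j$. Now write $v^j=u^j+k^j$ with $u^j\in W'$ and
$k^j\in K$. Expanding multilinearly and using (ii) twice, we get, modulo $W'$,
\[
\hw(v^1,\dots,v^r)\equiv\sum_j\hw(u^1,\dots,k^j,\dots,u^r)
\equiv\sum_j\hw(v^1,\dots,k^j,\dots,v^r).
\]
In the last sum only the $T$-components of the $v^i$ matter, so each $v^i$ may be
replaced by $v$. Since $\delta k^j=\delta v^j$, the lemma follows.
\end{proof}

\subsection{Chains of solutions}\label{sec:chains}

In characteristic $p$, a sample that realizes all small projections of $R$ need
not determine the ideal.

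\begin{example}
Let $D=\Z_p$ and $w(x,y,z,\dots)$ be the sum of $2p+1$ arguments. The relations
$\Z_p^n$ and $\{a:\sum_ia_i=0\}$ are invariant under $w$, and have the same
projection onto every set of $n-1$ coordinates. Yet the linear polynomial
$\sum_ia_i$ over $\F_p$ vanishes on only one of them.
\end{example}

We detect such global relations by the following construction. Let $\tau$ be the
term formed by a complete $r$-ary tree of $w$'s of depth $|D|$, with distinct
variables at the leaves. Order the variables of the instance as $x_1,\dots,x_n$.

\begin{definition}
Let $R'=R[s]$ for some $s\in R_T$. Put $R_0=R'$, and for $i=1,\dots,n$ do the
following. Let $D_i$ be the projection of $R_{i-1}$ onto $x_i$. For each
$c\in D_i$ choose $b^{i,c}\in R_{i-1}$ with value $c$ at $x_i$. Label the leaves
of $\tau$ by elements of $D_i$, using each element at least once, and let
$c_i\in D_i$ be the value of $\tau$ on these labels. Let $R_i$ be the set of
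members of $R_{i-1}$ with value $c_i$ at $x_i$. The set of all the solutions
$b^{i,c}$ is a \emph{chain} of $R'$.
\end{definition}

A chain has at most $n|D|$ elements. By Theorem~\ref{thm:dichotomy} it can be
computed in polynomial time. Since $w$ is idempotent, each $R_i$ is closed under
$w$.

\begin{lemma}\label{lem:chain}
Let $M$ be a vector space over $\F_p$ with linear maps $L_1,\dots,L_r$. Suppose
that $h\colon R'\to M$ satisfies
\[
h\bigl(w(a^1,\dots,a^r)\bigr)=\sum_jL_j\,h(a^j)
\qquad\text{for all }a^1,\dots,a^r\in R'.
\]
If $h$ vanishes on a chain of $R'$, then $h=0$.
\end{lemma}

\begin{proof}
Let $b$ belong to the chain and let $a\in R'$. Applying $h$ to
$w(b,\dots,b,a,b,\dots,b)$, with $a$ in position $j$, gives $L_jh(a)$. By the WNU
identities this does not depend on $j$. Idempotence then gives $h(a)=rL_1h(a)$.
If $p\mid r$, we are done. Otherwise $L_jh(a)=r^{-1}h(a)$ for all $j$ and $a$.
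Hence $h$ takes a value of $\tau$ to $r^{-|D|}$ times the sum of the values of
$h$ on its arguments.

We show that $h$ vanishes on $R_i$ by downward induction on $i$. The set $R_n$
consists of the single element $b^{n,c_n}$. Suppose that $h$ vanishes on $R_i$,
and let $a\in R_{i-1}$. In the labelled tree that defines $c_i$, put $a$ at one
leaf whose label is $a_{x_i}$. At every other leaf put $b^{i,c}$, where $c$ is
the label of that leaf. The value of $\tau$ then lies in $R_i$. Applying $h$
gives $0=r^{-|D|}h(a)$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The set $B$ is built in three steps.
\begin{enumerate}
\item For each $S\subseteq X$ with $|S|\le2d$ and each $s\in R_S$, put into $B$ a
solution extending $s$.
\item For each $T\in\cT$ and each $s\in R_T$, put into $B$ a chain of $R[s]$.
\item While there are $b^1,\dots,b^r\in B$ such that $[w(b^1,\dots,b^r)]$ is
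outside the span of $\{[b]:b\in B\}$, put $w(b^1,\dots,b^r)$ into $B$.
\end{enumerate}
Step 3 adds at most $\dim E$ solutions, so the running time is polynomial.

Let $W'$ be the span of $\{[b]:b\in B\}$ and let $W$ be the span of
$\{[a]:a\in R\}$. By \eqref{eq:lift}, Step 3 and multilinearity, both spaces are
closed under $\hw$. By Step 1 they have the same projection onto any two
components.

Suppose that $W'\ne W$, and take $T$ and $\delta$ from Lemma~\ref{lem:delta}.
There is $a\in R$ with $\delta([a])\ne0$. For all $b\in R[a_T]$ the vector $[b]$
has the same $T$-component as $[a]$. So the map $h(b)=\delta([b])$ on $R[a_T]$
satisfies the identity in Lemma~\ref{lem:chain}. By Step 2 it vanishes on a
chain. Hence $h(a)=0$, a contradiction.
\end{proof}

In particular, a polynomial of degree at most $d$ lies in the ideal if and only
if it vanishes on $B$. So the $\chi$IMP of degree $d$ over $\F_p$ becomes a
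system of linear equations of polynomial size.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Suppose that $\Gamma$ has a WNU polymorphism and $G$ is a $p$-group. Compute $B$
for $d=|G|$. By Lemma~\ref{lem:local}, if some solution has weight $t$, then so
does some member of $B$. If there is no WNU polymorphism, use zero weights and
Theorem~\ref{thm:dichotomy}.
\end{proof}

\section{Arbitrary moduli}\label{sec:composite}

This section contains the algorithm behind Theorems~\ref{thm:edge}
and~\ref{thm:maximal}.

\begin{proposition}\label{pro:edge}
Let $\A$ be a finite idempotent algebra with a 3-edge term $e$. Suppose that
$|\pi(G)\setminus\{q\}|\le1$ for every $q\in\chr(\A)$. Then $\MCSP(\Gamma,G)$ is
solvable in polynomial time for every finite $\Gamma\subseteq\Inv(\A)$.
\end{proposition}

We replace an instance by polynomially many instances with smaller domains,
without losing any attainable weight. There are three ways to do so, according to
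whether a domain has an absorbing subuniverse, a non-affine simple quotient, or
an affine one. Each of them shrinks all domains of its kind at once, so a bounded
number of rounds is enough.

\subsection{Boxes and cubes}

Fix $\A$, $e$, $\Gamma$, $G$ and an instance $\cP$. We add all subuniverses of
$\A$ to $\Gamma$ as unary relations. By (F1), $\CSP(\Gamma)$ is still in
\textbf{P}.

A \emph{box} is a nonempty set of the form $R=\Sol(\cP)\cap\prod_xH_x$, where the
$H_x$ are subuniverses of $\A$. We always take $H_x$ to be the projection of $R$
onto $x$, which can be computed, and call it the \emph{domain} of $x$ in $R$.

\begin{definition}
A \emph{reduction} of a box $R$ on a set $X_0\subseteq X$ is a list of boxes
$R_1,\dots,R_k\subseteq R$ with two properties. Each $x\in X_0$ has a strictly
smaller domain in each $R_j$ than in $R$. For all weights $\omega$ we have
$\omega(R)=\bigcup_j\omega(R_j)$.
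\end{definition}

Two of the three reductions come from the following observation.

\begin{lemma}\label{lem:guess}
Fix $N$. Let $R$ be a box, and let $C_x$ be a given proper subuniverse of $H_x$
for each $x\in X_0$. Suppose that for all $\omega$ and all $t\in\omega(R)$ there
are $a\in R$ with $\omega(a)=t$ and $S\subseteq X$ with $|S|\le N$ such that
\begin{equation}\label{eq:guess}
\text{if $x\in X_0$ and $a_x\notin C_x$, then no member of $R[a_S]$ has its value
at $x$ in $C_x$.}
\end{equation}
Then a reduction of $R$ on $X_0$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each $S$ with $|S|\le N$ and each $s\in R_S$, take $R[s]$. Restrict to $C_x$
every $x\in X_0$ whose domain in $R[s]$ is still $H_x$. List the nonempty
results. By \eqref{eq:guess}, $a$ belongs to the box obtained from $s=a_S$.
\end{proof}

To bound $|S|$ we use the next lemma. Put $\kappa=|D|^{|D|}$. This number bounds
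both the number of subsets and the number of partitions of a domain.

\begin{lemma}\label{lem:cube}
There is $N=N(G,\kappa)$ with the following property. Let $a^J\in D^X$ be given
for all $J\subseteq[N]$. Suppose that for each $x$ there is $I\subseteq[N]$ with
$|I|\le\kappa$ such that $a^J_x$ depends only on $J\cap I$. Then for all weights
$\omega$ there is a nonempty $J$ with $\omega(a^J)=\omega(a^\emptyset)$.
\end{lemma}

\begin{proof}
By M\"obius inversion, $\omega(a^J)=\sum_{I\subseteq J,\,|I|\le\kappa}c_I$ for
some $c_I\in G$. Let $u=|G|\cdot\kappa!$. By Ramsey's theorem, if $N$ is large
enough then there is a set $J$ of size $u$ on whose subsets $c_I$ depends only on
$|I|$, say $c_I=c_{|I|}$. Then
$\omega(a^J)-\omega(a^\emptyset)=\sum_{k=1}^{\kappa}\binom ukc_k$. This is $0$,
because $|G|$ divides each of these binomial coefficients.
\end{proof}

From now on $N$ denotes this constant.

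\subsection{Absorbing subuniverses}

In this paper, a subuniverse $C$ of an algebra $H$ is called \emph{absorbing} if
\[
e(H,H,C,C)\subseteq C\qquad\text{and}\qquad e(H,C,H,C)\subseteq C.
\]
Nonempty intersections of absorbing subuniverses are absorbing. So are their
images and preimages under surjective homomorphisms.

\begin{lemma}\label{lem:absorbing}
Let $X_0$ be the set of variables whose domain in a box $R$ has a proper
absorbing subuniverse. A reduction of $R$ on $X_0$ can be computed in polynomial
time.
\end{lemma}

\begin{proof}
We first choose proper absorbing subuniverses $C_x$ of $H_x$, for $x\in X_0$, one
after another. The members of $R$ that respect the choices made so far form an
absorbing subuniverse of $R$. Its projection onto the next variable $x$ is
absorbing in $H_x$. If this projection is proper, take it as $C_x$. Otherwise
take any proper absorbing subuniverse. In the end there is $o\in R$ with
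$o_x\in C_x$ for all $x\in X_0$. We verify the hypothesis of
Lemma~\ref{lem:guess}.

A \emph{condition} is a pair $(x,C)$, where $x\in X$ and $C$ is an absorbing
subuniverse of $H_x$ containing $o_x$. A tuple $b$ satisfies it if $b_x\in C$.
One condition \emph{implies} another if every member of $R$ that satisfies the
first also satisfies the second. Among the members of $R$ of weight $t$, choose
$a$ whose set of violated conditions is minimal under inclusion.

Implication is a preorder on the conditions violated by $a$. A \emph{sink} is an
equivalence class of this preorder that implies no violated condition outside
itself. Every violated condition implies the members of some sink. Let $S$
contain the variable of one condition from each sink. Then \eqref{eq:guess}
holds. Indeed, if $a$ violates $(x,C_x)$, then this condition implies a violated
condition $(y,C)$ with $y\in S$. Every member of $R[a_S]$ violates $(y,C)$, and
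hence violates $(x,C_x)$.

It remains to show that there are fewer than $N$ sinks. Suppose that there are
$N$ distinct ones. For $j\in[N]$, let $(x_j,C_j)$ belong to the $j$th sink, and
let $I_j$ be the set of variables occurring in that sink. Each variable lies in
at most $\kappa$ of the sets $I_j$.

\emph{Step 1: there is $b^j\in R$ that satisfies $(x_j,C_j)$ and agrees with $a$
outside $I_j$.} Let $R'$ be the set of members of $R$ that satisfy $(x_j,C_j)$.
It contains $o$ and is absorbing in $R$. Let $y\notin I_j$, and let $C'$ be the
projection of $R'$ onto $y$. Then $(y,C')$ is a condition implied by $(x_j,C_j)$,
and it is not in the $j$th sink. So $a$ satisfies it, that is, some member of
$R'$ agrees with $a$ at $y$. Next, for $b,b'\in R'$ the tuple $e(b,a,b,b')$ lies
in $R'$. By \eqref{eq:edge}, it agrees with $a$ wherever $b$ or $b'$ does.
Repeating this operation produces $b^j$.

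\emph{Step 2: a cube.} For $J\subseteq[N]$, let $u_j=b^j$ if $j\in J$ and $u_j=a$
otherwise. Put
\[
z_0=a,\qquad z_j=e(z_{j-1},u_j,z_{j-1},o),\qquad a^J=z_N\in R.
\]
By \eqref{eq:edge}, $a^\emptyset=a$. The value $a^J_y$ depends only on which
indices $j$ with $y\in I_j$ belong to $J$. Since $o$ satisfies all conditions,
absorption shows that $z_j$ satisfies every condition satisfied by $z_{j-1}$ or
by $u_j$. So for $J\ne\emptyset$ the conditions violated by $a^J$ form a proper
subset of those violated by $a$. By Lemma~\ref{lem:cube} one such $a^J$ has
weight $t$, contrary to the choice of $a$.
\end{proof}

\subsection{Non-affine quotients}

We first show that a simple algebra without absorption interacts with other
algebras in a very restricted way. In the next two lemmas all algebras are finite
members of the variety generated by $\A$.

\begin{lemma}\label{lem:rect}
Let $Q$ be simple and have no proper absorbing subuniverse. Let $\rho$ be a
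subdirect subalgebra of $Q\times H$. Then either $\rho=Q\times H$, or each
$h\in H$ is related to exactly one element of $Q$.
\end{lemma}

\begin{proof}
Suppose first that any two elements of $Q$ have a common neighbour in $H$. We
claim that $\rho$ is full. Let $k\ge3$, and assume that any $k-1$ elements of $Q$
have a common neighbour. The $k$-tuples with a common neighbour form a
subuniverse of $Q^k$, which contains every tuple with a repeated entry. For
arbitrary $q_1,\dots,q_k$, apply $e$ to the four tuples that begin with
\[
(q_3,q_3,q_3),\quad(q_3,q_2,q_3),\quad(q_1,q_3,q_3),\quad(q_1,q_2,q_1)
\]
and continue with $q_4,\dots,q_k$. By \eqref{eq:edge} the result is
$(q_1,\dots,q_k)$. By induction, some $z\in H$ is related to all of $Q$. For each
$h\in H$ we have $e(z,z,h,h)=e(z,h,z,h)=h$. Hence the set of neighbours of $h$ is
an absorbing subuniverse of $Q$, and so it equals $Q$. This proves the claim.

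In general, let $\sigma$ be the relation on $Q$ of having a common neighbour. It
is a reflexive symmetric subuniverse of $Q^2$, so its transitive closure is a
congruence. If this congruence is the equality, the second alternative holds.
Otherwise some relational power $\sigma^{2^j}$ is full. By the claim, applied to
$\sigma^{2^{j-1}}$, that relation is full too. Continuing, we find that $\sigma$
is full, and by the claim so is $\rho$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\theta$ be a congruence of an algebra $Y$ such that $Y/\theta$ is simple, is
not affine, and has no proper absorbing subuniverse. Let $\beta$ be the meet of a
family of congruences of $Y$, none of which is below $\theta$. Then every block
of $\beta$ meets every block of $\theta$.
\end{lemma}

\begin{proof}
If $\alpha,\alpha'\not\le\theta$, then $\alpha\vee\theta=\alpha'\vee\theta=1$. By
(F2),
\[
[1,1]=[\alpha\vee\theta,\alpha'\vee\theta]\le(\alpha\wedge\alpha')\vee\theta .
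\]
Since $Y/\theta$ is not affine, it follows that
$\alpha\wedge\alpha'\not\le\theta$. By induction $\beta\not\le\theta$. Now apply
Lemma~\ref{lem:rect} to the image of $Y$ in $Y/\theta\times Y/\beta$.
\end{proof}

\begin{lemma}\label{lem:nonaffine}
Let $X_0$ be the set of variables whose domain in a box $R$ has no proper
absorbing subuniverse and has a simple quotient that is not affine. A reduction
of $R$ on $X_0$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $x\in X_0$ fix such a quotient $Q_x$. It has no proper absorbing subuniverse.
Let $\theta_x$ be the kernel of the map $R\to Q_x$, and let
$\Theta=\{\theta_x:x\in X_0\}$. The members of $\Theta$ are maximal congruences
of $R$. Fix $o\in R$, and let $C_x\subsetneq H_x$ be the set of elements with the
same image in $Q_x$ as $o_x$. We verify the hypothesis of Lemma~\ref{lem:guess}.

Say that $b\in R$ \emph{violates} $\theta\in\Theta$ if $(b,o)\notin\theta$. Among
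the members of $R$ of weight $t$, choose $a$ that violates the fewest
congruences. For each violated $\theta$, put into $S$ one variable $x$ with
$\theta_x=\theta$. Every member of $R[a_S]$ violates the same $\theta$, so
\eqref{eq:guess} holds. It remains to show that fewer than $N$ congruences are
violated.

Suppose that $a$ violates distinct congruences $\theta^1,\dots,\theta^N$. Let
$\eta_y$ be the kernel of the projection of $R$ onto $y$, and let
$I_j=\{y\in X:\eta_y\le\theta^j\}$. The congruences above $\eta_y$ correspond to
congruences of $H_y$, so each $y$ lies in at most $\kappa$ of the sets $I_j$.
Apply Lemma~\ref{lem:move} to $\theta^j$ and the family consisting of all
$\eta_y$ with $y\notin I_j$ and all other members of $\Theta$. For every block
$c$ of $\theta^j$ we obtain a tuple $b^{j,c}\in c$. It agrees with $a$ outside
$I_j$, and is congruent to $a$ modulo every member of $\Theta$ other than
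$\theta^j$.

Let $Y$ be the subalgebra generated by all the tuples $b^{j,c}$. It maps onto
each $R/\theta^j$, and the restrictions of $\theta^1,\dots,\theta^N$ to $Y$ are
pairwise incomparable. By Lemma~\ref{lem:move}, we can change the
$\theta^j$-block of an element of $Y$ at will while keeping its other $N-1$
blocks. So there is a term $f$ whose value on the tuples $b^{j,c}$ is congruent
to $o$ modulo all of $\theta^1,\dots,\theta^N$.

For $J\subseteq[N]$, let $a^J$ be the value of $f$ after replacing $b^{j,c}$ by
$a$ for all $j\notin J$. Then $a^\emptyset=a$, and $a^J_y$ depends only on which
indices $j$ with $y\in I_j$ belong to $J$. For $j\in J$ the replacement changes
no argument modulo $\theta^j$, so $(a^J,o)\in\theta^j$. Modulo any other member
of $\Theta$ all the arguments are congruent to $a$, and hence so is $a^J$. Thus
$a^J$ violates fewer congruences than $a$ if $J\ne\emptyset$. This contradicts
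Lemma~\ref{lem:cube} and the choice of $a$.
\end{proof}

\subsection{Affine quotients}

Here we let a $q$-group act on solutions. On such a group the $q$-part of the
modular constraint has bounded degree, in the sense that its iterated derivatives
vanish. The part belonging to one further prime is handled by linear algebra.
This is the only place where the condition $|\pi(G)\setminus\{q\}|\le1$ is used.

Let $P$ be a permutation group on a set $\Omega$, given by generators. A
\emph{monomial of degree $d$} is a product of at most $d$ functions of the form
$h\mapsto\mathbf 1[h\alpha=\beta]$ on $P$, where $\alpha,\beta\in\Omega$. Let
$\cU_d(\F)$ be the span of these monomials over a field $\F$. This space is
closed under left and right translations by elements of $P$. We use the standard
polynomial time algorithms \cite{FHL80} for pointwise stabilizers, and for
subgroups of bounded index whose membership can be tested.

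\begin{lemma}\label{lem:hitting}
Fix primes $p,q$ and an integer $d$. Given a $q$-group $P$ whose orbits have size
at most $|D|$, one can compute in polynomial time a set $H\subseteq P$ with the
following property. If $f\in\cU_d(\F_q)$ and $g\in\cU_d(\F_p)$ are both nonzero
at some point of $P$, then they are both nonzero at some point of $H$.
\end{lemma}

\begin{proof}
\emph{Step 1: one function.} For a subgroup $P'$ we compute a set
$B_d(P')\subseteq P'$ such that every $g\in\cU_d(\F_p)$ that is not identically
zero on $P'$ is nonzero somewhere on $B_d(P')$. Let $[h]$ be the vector over
$\F_p$ of the values at $h$ of all monomials of degree $d$. For a fixed $s$, the
vector $[hs]$ is a linear function of $[h]$. Start with $\{1\}$. Keep adding
elements $hs$, with $h$ already present and $s$ a generator of $P'$, as long as
this enlarges the span of the vectors $[h]$. The final span contains $[h]$ for
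every $h\in P'$, as required.

\emph{Step 2: connectivity.} Let $P=P_0\ge P_1\ge\dots\ge P_m=1$ be the chain
obtained by stabilizing the points of $\Omega$ one at a time. Let $T_i$ be a left
transversal of $P_i$ in $P_{i-1}$, so that $|T_i|\le|D|$. Put
$S_d=\bigcup_iT_i\,B_d(P_i)$. We claim that for $g\in\cU_d(\F_p)$, any two points
where $g$ is nonzero are joined by a sequence of such points in which each step
is a right multiplication by a member of $S_d$.

Let $h$ be the end point, and suppose that we have reached $u$ with
$uP_{i-1}=hP_{i-1}$. Choose $c\in T_i$ with $ucP_i=hP_i$. The function
$k\mapsto g(uck)$ lies in $\cU_d(\F_p)$ and is not identically zero on $P_i$. So
$g(uck)\ne0$ for some $k\in B_d(P_i)$, and we move to $uck$. After $m$ steps we
are at $h$.

\emph{Step 3: derivatives.} Write $\partial_sf(h)=f(hs)-f(h)$. Say that
$f\colon P\to\F_q$ has \emph{order $k$} if all its $k$-fold derivatives vanish.
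Every $f\in\cU_d(\F_q)$ has order $|D|^d$. Indeed, a monomial is a matrix
coefficient of the permutation module of an orbit of $P$ on $\Omega^j$, for some
$j\le d$. This module has dimension at most $|D|^d$, and a $q$-group acts on it
by unitriangular matrices in a suitable basis. So any product of $|D|^d$
operators of the form $s-1$ is zero on it.

Define $H(0,d)=\emptyset$ and
\[
H(k,d)=B_d(P)\ \cup\ H(k-1,2d)\ \cup\ H(k-1,2d)\,S_d .
\]
We show by induction on $k$, for all $d$, that $H(k,d)$ has the required property
for all $f$ of order $k$ and all $g\in\cU_d(\F_p)$. For $k=0$ we have $f=0$, and
there is nothing to prove.

Let $f(h)\ne0$ and $g(h)\ne0$. There is $h'\in B_d(P)$ with $g(h')\ne0$. If
$f(h')\ne0$, we are done. Otherwise, on the sequence from $h'$ to $h$ given by
Step 2 there is a step from $u$ to $us$, with $s\in S_d$, at which $f$ changes.
So the functions $\partial_sf$ and $v\mapsto g(v)g(vs)$ are both nonzero at $u$.
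The first has order $k-1$, and the second lies in $\cU_{2d}(\F_p)$. By induction
they are both nonzero at some $v\in H(k-1,2d)$. Then $g$ is nonzero at both $v$
and $vs$, and $f$ is nonzero at one of them.

Finally, take $H=H(|D|^d,d)$. The recursion has bounded depth, so $H$ is computed
in polynomial time.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $q$ be a prime with $|\pi(G)\setminus\{q\}|\le1$. Let $X_0$ be the set of
variables whose domain in a box $R$ has a simple affine quotient of
characteristic $q$. A reduction of $R$ on $X_0$ can be computed in polynomial
time.
\end{lemma}

\begin{proof}
Assume that $X_0\ne\emptyset$, so that $q\le|D|$. Fix such a quotient $Q_x$ for
each $x\in X_0$, and let $b\mapsto\bar b$ be the map
$R\to\prod_{x\in X_0}Q_x$. On an idempotent affine algebra, the identities
\eqref{eq:edge} force $e(x_1,x_2,x_3,x_4)=x_2+x_3-x_1$. Hence the image of $R$ is
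a coset $\bar o+V$ of a vector space $V$ over $\F_q$, where $o\in R$ is any fixed
solution. Each fibre of $b\mapsto\bar b$ is a box in which all variables of $X_0$
have smaller domains. We shall list polynomially many fibres.

Order $X_0$. For each $x\in X_0$ and $c\in Q_x$, find if possible $v\in R$ such
that $\bar v$ agrees with $\bar o$ before $x$ and has value $c$ at $x$. For these
tuples $v$, the differences $\bar v-\bar o$ generate $V$.

\emph{Step 1: a $q$-group.} A map of $\prod_xH_x$ to itself is
\emph{coordinatewise} if it is given by a map $H_x\to H_x$ for each $x$. For each
tuple $v$ found above, let
\[
\mu_v(z)=e(o,z,v,v).
\]
This map is coordinatewise, preserves $R$, and adds $\bar v-\bar o$ to $\bar z$
for $z\in R$.

We construct an idempotent coordinatewise map $\varepsilon$ that preserves $R$
and leaves $\bar z$ unchanged for $z\in R$. Start with the identity map. If some
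$\varepsilon\mu_v$ does not permute the image of $\varepsilon$, replace
$\varepsilon$ by $(\varepsilon\mu_v\varepsilon)^{|D|!}$. This map is idempotent,
has a smaller image, and leaves $\bar z$ unchanged because $q$ divides $|D|!$.
After at most $|X||D|$ replacements, every $\varepsilon\mu_v$ permutes the image
$Y=\prod_xY_x$ of $\varepsilon$.

Let $K$ be the group generated by these permutations. It acts on the disjoint
union $\Omega$ of the sets $Y_x$, and it preserves the nonempty set $R\cap Y$.
There is a surjective homomorphism $\sigma\colon K\to V$ such that
\[
\overline{hz}=\bar z+\sigma(h)\qquad(h\in K,\ z\in R\cap Y).
\]
Go through the variables $x$, each time replacing the current group by the
preimage of a Sylow $q$-subgroup of its action on $Y_x$. Each index is bounded
and prime to $q$. We obtain in polynomial time a Sylow $q$-subgroup $P$ of $K$,
and $\sigma(P)=V$.

\emph{Step 2: the fibres.} Choose a prime $p\ne q$ with
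$\pi(G)\subseteq\{p,q\}$. Compute $H$ by Lemma~\ref{lem:hitting} for $d=|G|$, and
list the fibres over $\bar o+\sigma(h)$ for $h\in H$.

Let $a\in R$ have weight $t$. Apply Lemma~\ref{lem:local} to the $q$-part and the
$p$-part of $G$. We obtain $d$-local functions $f_0$ over $\F_q$ and $g_0$ over
$\F_p$ such that $\omega(b)=t$ exactly when $f_0(b)\ne0$ and $g_0(b)\ne0$. Put
\[
a'=\varepsilon(a),\qquad \nu(z)=e(a',z,a,a).
\]
The map $\nu$ is coordinatewise and preserves $R$. It leaves $\bar z$ unchanged,
since $\overline{a'}=\bar a$. By \eqref{eq:edge}, $\nu(a')=a$. Choose $h_0\in P$
such that $a''=h_0a'$ satisfies $\overline{a''}=\bar o$, and define
\[
f(h)=f_0\bigl(\nu(ha'')\bigr),\qquad g(h)=g_0\bigl(\nu(ha'')\bigr)
\qquad(h\in P).
\]
Since $\nu$ is coordinatewise, $f\in\cU_d(\F_q)$ and $g\in\cU_d(\F_p)$. Both are
nonzero at $h_0^{-1}$, and therefore both are nonzero at some $h\in H$. Then
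$\nu(ha'')$ is a member of $R$ of weight $t$, and it lies in the fibre over
$\bar o+\sigma(h)$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Proposition~\ref{pro:edge}]
If $\cP$ has no solution, reject. Otherwise we maintain a list of boxes, starting
with $\Sol(\cP)$. In one \emph{phase} we replace every box by its reduction from
Lemma~\ref{lem:absorbing}. We then do the same with Lemma~\ref{lem:nonaffine},
and with Lemma~\ref{lem:affine} for each $q\in\chr(\A)$ in turn. None of these
steps changes the set of weights attained on the list.

Consider a variable whose domain $H$ has at least two elements at the start of a
phase. Either $H$ has a proper absorbing subuniverse, or it has none and has a
non-affine simple quotient, or it has a simple affine quotient whose
characteristic is in $\chr(\A)$. So if the domain has not already shrunk by the
corresponding step, it shrinks in that step. After $|D|-1$ phases every box
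consists of one solution. The number of steps is bounded, and each step
multiplies the length of the list by a polynomial. We accept if one of the listed
solutions has weight $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Apply Proposition~\ref{pro:edge} or Theorem~\ref{thm:hard}(2) to $\Alg(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
In case (1), the language $\Gamma^*$ is invariant under a WNU term of $\A$, and
Theorem~\ref{thm:prime} applies. In cases (2) and (3), $\A$ has a 3-edge term by
(F3), and Proposition~\ref{pro:edge} applies. In every other case
$|\pi(G)|\ge2$, and either $\A$ has a semilattice factor or
$|\pi(G)\setminus\{q\}|\ge2$ for some $q\in\chr(\A)$. Then
Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Applications}

\paragraph{Languages without constants.}
Theorem~\ref{thm:prime} and Proposition~\ref{pro:constants} give the following.

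\begin{corollary}\label{cor:noconst}
Let $\Gamma$ be any finite language and $p$ a prime. If $\Gamma$ has an
idempotent WNU polymorphism, then $\MCSP(\Gamma,G)$ is in \textbf{P} for every
finite Abelian $p$-group $G$. Otherwise $\MCSP(\Gamma,\Z_p^D)$ is
\textbf{NP}-complete.
\end{corollary}

\paragraph{List $H$-Coloring.}
Let $H$ be a graph, possibly with loops, and let $\Gamma_H$ consist of its edge
relation and all unary relations. If $H$ is a bi-arc graph, then $\Gamma_H$ has a
majority polymorphism \cite{BFHHM}. Otherwise $\CSP(\Gamma_H)$ is
\textbf{NP}-complete \cite{FHH03}. An algebra with a majority term has no affine
factor with more than one element. So Theorem~\ref{thm:edge} gives a dichotomy
that does not depend on the modulus.

\begin{corollary}
For every $G$, the problem $\MCSP(\Gamma_H,G)$ is in \textbf{P} if $H$ is a
bi-arc graph, and is \textbf{NP}-complete otherwise.
\end{corollary}

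\paragraph{Cosets of finite groups.}
Let $K$ be a nontrivial finite group, not necessarily Abelian. Let $\Gamma_K$
consist of all cosets of subgroups of $K^j$ for $j\le4$. This language has
constants and the Mal'tsev polymorphism $xy^{-1}z$.

We have $\chr(\Alg(\Gamma_K))=\pi(K)$. Indeed, a subgroup of prime order is a
simple affine subalgebra, because the graph of $x-y+z$ on it belongs to
$\Gamma_K$. Conversely, every subuniverse is a coset, and the blocks of a
congruence on it are cosets of a single subgroup. So the size of every factor
divides $|K|$.

\begin{corollary}
The problem $\MCSP(\Gamma_K,G)$ is in \textbf{P} if $|\pi(G)|\le1$, or if
$|\pi(G)|=2$ and $\pi(K)\subseteq\pi(G)$. Otherwise it is ETH-hard.
\end{corollary}

For $K=\Z_2$ this is the boundary found in \cite{BGG19} for linear equations
modulo $2$.

\section{Conclusion and future work}

For prime power moduli, a global congruence does not change the complexity of any
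finite language with constants. For other moduli, semilattice factors and affine
factors of the wrong characteristic are the only obstructions, at least for
maximal languages and for languages with a 3-edge polymorphism. We conjecture
that the same holds for every tractable language with constants. A natural next
case is that of near-unanimity polymorphisms of arity greater than three. There
Step 1 in the proof of Lemma~\ref{lem:absorbing} no longer applies, and a
different way to modify a solution on a controlled set of variables is needed.

A second direction is optimization. Submodular minimization tolerates a
congruence modulo a prime power \cite{NSZ19}. We do not know whether every
tractable valued CSP does. A positive answer would follow from a version of
Theorem~\ref{thm:ideal} in which $B$ is a basis of minimum cost.

\begin{thebibliography}{99}
\small

\bibitem{BBR94}
D.~A.~M. Barrington, R.~Beigel, and S.~Rudich.
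Representing Boolean functions as polynomials modulo composite numbers.
\emph{Comput. Complexity}, 4:367--382, 1994.

\bibitem{BBBKZ}
L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk.
Unifying the three algebraic approaches to the CSP via minimal Taylor algebras.
\emph{TheoretiCS}, 3, 2024.

\bibitem{BK12}
L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\emph{Log. Methods Comput. Sci.}, 8(1), 2012.

\bibitem{BKW17}
L.~Barto, A.~Krokhin, and R.~Willard.
Polymorphisms, and how to use them.
In \emph{The Constraint Satisfaction Problem: Complexity and Approximability},
Dagstuhl Follow-Ups 7, pages 1--44, 2017.

\bibitem{BIMMVW}
J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard.
Varieties with few subalgebras of powers.
\emph{Trans. Amer. Math. Soc.}, 362(3):1445--1473, 2010.

\bibitem{BV10}
A.~Bogdanov and E.~Viola.
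Pseudorandom bits for polynomials.
\emph{SIAM J. Comput.}, 39(6):2464--2486, 2010.

\bibitem{BM26}
A.~Bortolotti and M.~Mastrolilli.
Ideal membership in polynomial calculus: complexity and reductions.
arXiv:2609.28243, 2026.

\bibitem{BMV25}
A.~Bortolotti, M.~Mastrolilli, and L.~F. Vargas.
On the degree automatability of sum-of-squares proofs.
In \emph{ICALP}, 2025.

\bibitem{BGG19}
J.~Brakensiek, S.~Gopi, and V.~Guruswami.
CSPs with global modular constraints: algorithms and hardness via polynomial
representations.
In \emph{STOC}, 2019. arXiv:1902.04740.

\bibitem{BFHHM}
R.~C. Brewster, T.~Feder, P.~Hell, J.~Huang, and G.~MacGillivray.
Near-unanimity functions and varieties of reflexive graphs.
\emph{SIAM J. Discrete Math.}, 22(3):938--960, 2008.

\bibitem{Bul17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{FOCS}, pages 319--330, 2017.

\bibitem{BD06}
A.~A. Bulatov and V.~Dalmau.
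A simple algorithm for Mal'tsev constraints.
\emph{SIAM J. Comput.}, 36(1):16--27, 2006.

\bibitem{BJK05}
A.~A. Bulatov, P.~Jeavons, and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J. Comput.}, 34(3):720--742, 2005.

\bibitem{BM10}
A.~A. Bulatov and D.~Marx.
The complexity of global cardinality constraints.
\emph{Log. Methods Comput. Sci.}, 6(4), 2010.

\bibitem{BR20}
A.~A. Bulatov and A.~Rafiey.
On the complexity of CSP-based ideal membership problems.
arXiv preprint, 2020. Also in \emph{STOC}, 2022.

\bibitem{BR22}
A.~A. Bulatov and A.~Rafiey.
The ideal membership problem and Abelian groups.
In \emph{STACS}, 2022.

\bibitem{FHH03}
T.~Feder, P.~Hell, and J.~Huang.
Bi-arc graphs and the complexity of list homomorphisms.
\emph{J. Graph Theory}, 42(1):61--80, 2003.

\bibitem{FM87}
R.~Freese and R.~McKenzie.
\emph{Commutator Theory for Congruence Modular Varieties}.
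Cambridge University Press, 1987.

\bibitem{FHL80}
M.~Furst, J.~Hopcroft, and E.~Luks.
Polynomial-time algorithms for permutation groups.
In \emph{FOCS}, pages 36--41, 1980.

\bibitem{IMMVW}
P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard.
Tractability and learnability arising from algebras with few subpowers.
\emph{SIAM J. Comput.}, 39(7):3023--3037, 2010.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63(4):512--530, 2001.

\bibitem{KS12}
K.~A. Kearnes and \'A.~Szendrei.
Clones of algebras with parallelogram terms.
\emph{Internat. J. Algebra Comput.}, 22(1), 2012.

\bibitem{MM08}
M.~Mar\'oti and R.~McKenzie.
Existence theorems for weakly symmetric operations.
\emph{Algebra Universalis}, 59:463--489, 2008.

\bibitem{Mas19}
M.~Mastrolilli.
The complexity of the ideal membership problem for constrained problems over the
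Boolean domain.
In \emph{SODA}, pages 456--475, 2019.

\bibitem{MS04}
M.~M\"uller-Olm and H.~Seidl.
Precise interprocedural analysis through linear algebra.
In \emph{POPL}, pages 330--341, 2004.

\bibitem{NSZ19}
M.~N\"agele, B.~Sudakov, and R.~Zenklusen.
Submodular minimization under congruency constraints.
\emph{Combinatorica}, 39(6):1351--1386, 2019.

\bibitem{TB98}
G.~Tardos and D.~A.~M. Barrington.
A lower bound on the MOD 6 degree of the OR function.
\emph{Comput. Complexity}, 7(2):99--108, 1998.

\bibitem{Zhuk20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67(5):30:1--30:78, 2020.

\end{thebibliography}
\end{document}
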